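\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\vol}{\operatorname{vol}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the singular set of stable solutions to polyharmonic Lane--Emden equations and the Lane--Emden system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Farina's integral estimate, with the exact Joseph--Lundgren exponent and in every space dimension, for the Lane--Emden system with $p,q\ge1$ and for
$$(-\Delta)^mu=u^p,$$
where $p>1$ is arbitrary if $m=2$, and $1<p\le1+c_0m^{-3}$ if $m\ge3$. Consequently the singular set of a limit of stable solutions has codimension at least the Joseph--Lundgren dimension, and this is attained whenever that dimension is an integer. No monotonicity formula is used. The same estimate gives the Liouville theorem on any complete manifold whose volume growth is below the Joseph--Lundgren dimension. For the remaining exponents $p$ we obtain the codimension $2m\frac{p+1}{p-1}+4$.
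\end{abstract}

\section{Main results and Background}

This paper concerns nonnegative stable solutions of
\begin{equation}\label{LE}
(-\Delta)^mu=u^p,\qquad m\ge2,\quad p>1,
\end{equation}
and positive stable solutions of
\begin{equation}\label{SY}
-\Delta u=v^p,\quad-\Delta v=u^q,\qquad q\ge p\ge1,\quad pq>1 .
\end{equation}
Liouville theorems describe such solutions below a critical dimension. We ask how singular they can be above it. The results come first and their history afterwards.

Solutions are classical, and $L=-\Delta$. A solution of \eqref{LE} is \emph{stable} in $\Omega$ if
$$p\int u^{p-1}\varphi^2\le\int\varphi\,L^m\varphi\qquad\text{for all }\varphi\in C_c^\infty(\Omega).$$
A solution of \eqref{SY} is \emph{stable} if every relatively compact subdomain carries positive $C^2$ functions with $L\phi\ge pv^{p-1}\psi$ and $L\psi\ge qu^{q-1}\phi$; see \cite{Mo,Co}. For \eqref{SY} we put $m=2$. Set
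$$
\begin{array}{lll}
W=u^{\frac{p-1}m},&\ka_j=\frac{2m}{p-1}+2j\quad(0\le j<m)&\text{for \eqref{LE}},\\[4pt]
W=(u^{q-1}v^{p-1})^{1/2},&\ka_0=\frac{2(p+1)}{pq-1},\quad\ka_1=\frac{2(q+1)}{pq-1}&\text{for \eqref{SY}},
\end{array}
$$
and let $\bar\ka$ be the mean of the $\ka_j$. The \emph{Joseph--Lundgren dimension} is the real number
\begin{equation}\label{Nc}
N_c=2+2\bar\ka+2\delta_c,\qquad\text{where }\ \delta_c>0,\quad\prod_{j=0}^{m-1}\frac{(\ka_j+\delta_c)^2}{(\ka_j+2)(\ka_j+2\delta_c)}=1 .
\end{equation}
Our sharp results hold under the following assumption, where $c_0>0$ is an absolute constant.
\begin{itemize}
\item[(H)] The problem is \eqref{SY}; or \eqref{LE} with $m=2$; or \eqref{LE} with $m\ge3$ and $p\le1+c_0m^{-3}$.
\end{itemize}
In $\R^n$ we always take $n>2m$, which can be arranged by adding dummy variables. There is no upper bound on $n$.

\begin{theorem}\label{T1}
Assume (H) and $0<N<N_c$. Every stable solution in $B_1\subset\R^n$ satisfies
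$$\int_{B_{1/2}}W^{N/2}\le C,$$
where $C$ depends only on $n,m,N$ and the exponents.
\end{theorem}

For an almost everywhere limit of stable solutions in $\Omega\subset\R^n$, let $\Sigma$ be the set of points of $\Omega$ near which the limit is not essentially bounded. Extremal solutions are such limits, after an affine change of the unknowns.

\begin{theorem}\label{T2}
Assume (H). If $n<N_c$, then $\Sigma=\emptyset$. If $n\ge N_c$, then compact subsets of $\Sigma$ have upper Minkowski dimension at most $n-N_c$. In particular
$$\dim_{\mathcal H}\Sigma\le n-N_c .$$
If $N_c$ is an integer, then for every $n\ge N_c$ equality is attained, and Theorem \ref{T1} fails for $N=N_c$.
\end{theorem}

\begin{theorem}\label{T3}
Assume (H). Let $M$ be a complete connected Riemannian manifold with $\liminf_{R\to\infty}R^{-N}\vol(B_R)<\infty$ for some $N<N_c$. Then \eqref{SY} has no positive stable solution on $M$, and \eqref{LE} has no stable solution on $M$ with $L^ju>0$ for $0\le j<m$.
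\end{theorem}

Nothing is assumed about the curvature or the dimension of $M$. Without (H) we have the following.

\begin{theorem}\label{T4}
For \eqref{LE} with any $m\ge2$ and $p>1$, the estimate of Theorem \ref{T1} holds with $N=N_0:=2m\frac{p+1}{p-1}+4$. Moreover $\Sigma=\emptyset$ if $n<N_0$, and $\dim_{\mathcal H}\Sigma\le n-N_0$ otherwise.
\end{theorem}

\begin{remark}
The $j$-th factor in \eqref{Nc} is an increasing function of $\delta_c$, equal to $1$ at $2+\sqrt{4+2\ka_j}$. So $\delta_c$ is well defined, and
\begin{equation}\label{dc}
2+\sqrt{4+2\ka_0}\le\delta_c\le2+\sqrt{4+2\ka_{m-1}} .
\end{equation}
The inequality $n<N_c$ says that $p$ is below the Joseph--Lundgren exponent of $\R^n$, or that $(p,q)$ is below the Joseph--Lundgren curve. Since $N_c$ is continuous in $p$, assumption (H) covers, at every order, every codimension $N_c\ge Cm^4$, with $C$ absolute.
\end{remark}

\begin{remark}
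Three things are not proved here. For $m\ge3$ and $p>1+c_0m^{-3}$ we reach only $N_0$, which is smaller than $N_c$ by at most $2\sqrt{2\ka_0+4m}$. We do not treat sign-changing solutions. Finally, we do not round a non-integer $N_c$ up in Theorem \ref{T2}; for the extremal solution of the biharmonic problem this is done in \cite{DDWW}.
\end{remark}

We turn to earlier work. For $m=1$, Farina \cite{Fa} tested stability with a power of $u$ and found an integral estimate whose exponent does not depend on $n$ and matches the threshold of Joseph and Lundgren \cite{JL}. This one estimate gives the Liouville theorem, the bound on the singular set \cite{DDF}, and Liouville theorems under volume growth conditions \cite{MPS}. Theorems \ref{T1}--\ref{T3} are the counterparts of these results.

For $m=2$ and for \eqref{SY}, stability implies a second order inequality whose potential is the square root of the original one \cite{CG,DFS}. Cowan \cite{Co} and Hajlaoui, Harrabi and Ye \cite{HHY} combined it with powers of the solution and H\"older's inequality. This method stops at a dimension $2+2x_0$, which is smaller than $N_c$ unless $p=q$ in \eqref{SY}. With it, Hajlaoui \cite{Ha} proved $\dim_{\mathcal H}\Sigma\le n-\frac{2n}{n-2}x_0$ for extremal solutions of the system when $n\ge2+2x_0$. The Joseph--Lundgren curve was introduced in \cite{CDG}. The sharp Liouville theorem for \eqref{SY} in $\R^n$ was proved recently by Li, Lu and Zhang \cite{LLZ}, using polar coordinates about a point.

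For \eqref{LE}, sharp Liouville theorems in $\R^n$, which allow sign changes, have come from monotonicity formulas. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} treated $m=2$. Luo, Wei and Zou treated $m=3,4$, and $m\ge5$ in large dimensions \cite{LWZ4,LWZ}. The paper \cite{LWZ4}, our starting point, observes that Farina's iteration had not been made to work at higher order, and asks for a method that is uniform in $m$.

A monotonicity formula controls $\Sigma$ by dimension reduction, as in \cite{DDWW} and in the fractional results of \cite{PZ}, provided it holds in the ambient dimension $n$. For \eqref{SY} we know of no such formula in general. For $m\ge3$ the usual derivation fails when $n$ is large. Indeed, on radial functions of frequency $\xi$ in $\log|x|$, the quadratic form that has to be positive has the symbol
$$\xi^{-1}\operatorname{Im}\prod_j(\ka_j+i\xi)(n-2-\ka_j-i\xi).$$
As $n\to\infty$ the argument of the product tends to $\sum_j\arctan(\xi/\ka_j)$, which crosses $\pi$.

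Our proof returns to the method of \cite{Fa,Co,HHY} and removes its loss. We test with products of powers of the solution \emph{and} of a positive solution of the linearized system. Using positive Jacobi fields as weights is an old idea for minimal surfaces \cite{FS}. The new point is a choice of powers for which the gradient terms have a sign, the remaining terms obey Jensen's inequality around the cycle of equations, and both steps are equalities for the singular solution in dimension $N_c$.

Section 2 states the weighted estimate behind Theorems \ref{T1}--\ref{T3}, and Sections 3--5 prove it. Section 6 proves Theorem \ref{T3}. Section 7 gives the integral estimates in $\R^n$, and Section 8 treats the singular set.

\section{The weighted estimate}

Both problems are cyclic systems
$$Lu_j=u_{j+1}^{p_j},\qquad j\in\mathbb Z/m\mathbb Z .$$
For \eqref{LE}, $u_j=L^ju$ and $(p_j)=(1,\dots,1,p)$. For \eqref{SY}, $(u_0,u_1)=(u,v)$ and $(p_0,p_1)=(p,q)$. In both cases
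\begin{equation}\label{rel}
p_j\ka_{j+1}=\ka_j+2,\qquad\ka_j+\ka_{m-1-j}=2\bar\ka .
\end{equation}
Given positive functions $u_j,\phi_j$, put
$$Z_j=\frac{u_{j+1}^{p_j}}{u_j},\qquad Z_j'=p_ju_{j+1}^{p_j-1}\frac{\phi_{j+1}}{\phi_j},\qquad W=\prod_jZ_j^{1/m},\qquad S=\sum_j(Z_j+Z_j').$$
This $W$ agrees with the one in Section 1.

\begin{theorem}\label{key}
Assume (H) and $N_c-2\le N<N_c$. There are $\ep\in(0,1)$ and $C$, depending only on $m$, $N$ and the exponents, with the following property. Let $\Lambda>0$, and let $u_j,\phi_j$ be positive $C^2$ functions on a Riemannian manifold such that
\begin{equation}\label{hyp}
(1-\ep)Z_j-\Lambda\le\frac{Lu_j}{u_j}\le Z_j,\qquad(1-\ep)Z_j'-\Lambda\le\frac{L\phi_j}{\phi_j}.
\end{equation}
Then, for every compactly supported Lipschitz $\eta$ with $0\le\eta\le1$ and $|\nabla\eta|^2\le\Lambda$,
$$\int W^{N/2}\eta^N\le C\Lambda^{N/2}\vol(\operatorname{supp}\eta).$$
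\end{theorem}

\subsection{Normalized variables}

Write $N=2h+2$ and $h=\bar\ka+\delta$. Then $\delta_c-1\le\delta<\delta_c$, and $\delta\ge3$ by \eqref{dc}. Put
$$z_j=h-\ka_j,\qquad z_j'=z_j-\delta,\qquad A_j=h^2-z_j^2,\qquad A_j'=h^2-z_j'^2 .$$
These constants come from the formula $L|y|^{-h\pm z}=(h^2-z^2)|y|^{-h\pm z-2}$ in dimension $N$. By \eqref{rel},
$$A_j=\ka_j(\ka_{m-1-j}+2\delta),\quad A_j'=(\ka_j+\delta)(\ka_{m-1-j}+\delta),\quad\prod_jp_j=\prod_j\frac{\ka_j+2}{\ka_j}.$$
Hence $\delta<\delta_c$ means exactly that
\begin{equation}\label{rho}
\varrho:=\prod_j\big(p_jA_j/A_j'\big)^{1/m}>1 .
\end{equation}
Let $w=W\prod_jA_j^{-1/m}$, and define functions $\xi_j,\xi_j'$ by
$$Z_j=A_j\,w\,e^{\xi_j},\qquad Z_j'=A_j'\,\varrho\,w\,e^{\xi_j'} .$$
Then $\sum_j\xi_j=\sum_j\xi_j'=0$. We write $\omega_j=\sum_{l<j}\xi_l$ and $\omega_j'=\sum_{l<j}\xi_l'$, so that $\omega_0=\omega_m=0$. With $\Xi=\max_l\max(\xi_l,\xi_l')\ge0$ we have
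\begin{equation}\label{Slow}
S\ge c\,w\,e^{\Xi}.
\end{equation}

\subsection{The weights}

For parameters $t_j\in[0,1)$, to be fixed in Section 4, define
$$\la_{jl}=\frac{t_jA_j}{mA_l},\qquad\la_{jl}'=\frac{(1-t_j)A_j}{mA_l'},$$
\begin{equation}\label{beta}
\frac2{\beta_j}=\sum_l\big(\la_{jl}(h-z_l)+\la_{jl}'(h-z_l')\big)-(h-z_j),
\end{equation}
\begin{equation}\label{nu}
\nu_j=C_j\Big(u_j^{z_j}\prod_lu_l^{-\la_{jl}z_l}\phi_l^{-\la_{jl}'z_l'}\Big)^{\beta_j},
\end{equation}
where $C_j>0$ are normalizing constants. Note that
\begin{equation}\label{bal}
\sum_l(\la_{jl}A_l+\la_{jl}'A_l')=A_j .
\end{equation}

\section{The gradient terms}

\begin{lemma}\label{pic}
Let $h,\beta>0$, $z\in\R$, and let $\la_\alpha>0$, $z_\alpha\in\R$ be finitely many numbers with
$$\sum\la_\alpha<1,\qquad\sum\la_\alpha(h^2-z_\alpha^2)=h^2-z^2,\qquad\sum\la_\alpha(h-z_\alpha)-(h-z)=\frac2\beta .$$
For a real vector $\mathbf X=(X,(X_\alpha))$ put
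$$Y=\beta\Big(zX-\sum\la_\alpha z_\alpha X_\alpha\Big),\qquad Q(\mathbf X)=\sum\la_\alpha X_\alpha(Y-X_\alpha)-X(Y-X).$$
Then $Q\le0$, and $Q$ vanishes only on the multiples of $\mathbf k=(h-z,(h-z_\alpha))$. At $\mathbf X=\mathbf k$ we have $Y=2h$.
\end{lemma}

\begin{proof}
Use the Lorentzian product $\langle\mathbf X,\tilde{\mathbf X}\rangle=\sum\la_\alpha X_\alpha\tilde X_\alpha-X\tilde X$. Let $\mathbf e=(1,\dots,1)$, $\mathbf z=(z,(z_\alpha))$ and $\mathbf k^*=h\mathbf e+\mathbf z$; note that $\mathbf k=h\mathbf e-\mathbf z$. The hypotheses read
$$\langle\mathbf e,\mathbf e\rangle<0,\qquad\langle\mathbf k,\mathbf k^*\rangle=0,\qquad\langle\mathbf e,\mathbf k\rangle=2/\beta .$$
Since $\mathbf k+\mathbf k^*=2h\mathbf e$,
$$r:=\langle\mathbf k,\mathbf k\rangle=4h/\beta>0,\qquad r^*:=-\langle\mathbf k^*,\mathbf k^*\rangle=r-4h^2\langle\mathbf e,\mathbf e\rangle>r .$$
Now $Y=-\beta\langle\mathbf z,\mathbf X\rangle$, which equals $\beta r/2=2h$ at $\mathbf k$, and
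$$Q=Y\langle\mathbf e,\mathbf X\rangle-\langle\mathbf X,\mathbf X\rangle=\frac{\langle\mathbf k,\mathbf X\rangle^2-\langle\mathbf k^*,\mathbf X\rangle^2}r-\langle\mathbf X,\mathbf X\rangle .$$
Write $\mathbf X=s\mathbf k+t\mathbf k^*+\mathbf X^\perp$ with $\mathbf X^\perp$ orthogonal to $\mathbf k$ and $\mathbf k^*$. Then
$$Q=-t^2r^*\Big(\frac{r^*}r-1\Big)-\langle\mathbf X^\perp,\mathbf X^\perp\rangle .$$
The product is positive definite on the orthogonal complement of the timelike vector $\mathbf k^*$, and the lemma follows.
\end{proof}

\section{The choice of the weights}

\begin{lemma}\label{wt}
Under (H), the constants $t_j$ and $C_j$ can be chosen so that the following hold.
\begin{itemize}
\item[(1)] $\beta_j>0$ and $\sum_l(\la_{jl}+\la_{jl}')<1$.
\item[(2)] $\nu_j=w^he^{x_j}$ with $x_j=x_0+a\omega_j-D_j$. Here $a>1$ is a constant and
$$D_j=\frac1m\sum_l\big(t_jd_{jl}\,\xi_l+(1-t_j)d_{jl}'\,\xi_l'\big),$$
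with constants satisfying $\sum_ld_{jl}=\sum_ld_{jl}'=0$ and $|d_{jl}|,|d_{jl}'|\le\min(1,a-1)$.
\item[(3)] $-\Xi\le\max_jx_j\le h\,\Xi$.
\end{itemize}
\end{lemma}

In the proof, formulas for logarithms hold up to additive constants, which are absorbed in $C_j$.

\subsection{Two equations}

As a cyclic system, \eqref{LE} with $m=2$ is \eqref{SY} with first exponent $1$. So it suffices to treat \eqref{SY}. Take $t_0=t_1=0$ and put
$$\gamma=\frac{q-p}{pq-1}\in\Big[0,\frac1p\Big],\qquad b=\frac{(p-1)(q-1)}{pq-1}\in\Big[0,\frac{q-1}q\Big].$$
Then $z_0'=\gamma$, $z_1'=-\gamma$, $z_0=\delta+\gamma$, $z_1=\delta-\gamma\ge2$ and $h\ge3$. Statement (1) holds because
$$\sum_l\la_{jl}'=\frac{h^2-z_j^2}{h^2-\gamma^2}<1,\qquad\frac2{\beta_j}=\ka_j\,\frac{hz_j+\gamma^2}{h^2-\gamma^2}>0 .$$
Formula \eqref{nu} becomes
$$\nu_j=C_j\,u_j^{2(h-\gamma g_j)/\ka_j}\Big(\frac{\phi_1}{\phi_0}\Big)^{g_j},\qquad g_j=\frac{\gamma(h+z_j)}{hz_j+\gamma^2}.$$
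We have $0\le g_j\le\gamma(z_j^{-1}+h^{-1})\le\gamma$. As a function of $z_j$, the number $g_j$ has derivative at most $\gamma z_j^{-2}$ in absolute value, so $|g_1-g_0|\le\frac12$.

Write $\xi=\xi_0=-\xi_1$ and $\xi'=\xi_0'=-\xi_1'$. The definitions of $Z_0,Z_1,Z_0'$ give
$$\log u_0=\frac{\ka_0}2\Big(\log w-\frac{p-1}{p+1}\,\xi\Big),\qquad\log u_1=\frac{\ka_1}2\Big(\log w+\frac{q-1}{q+1}\,\xi\Big),$$
$$\log(\phi_1/\phi_0)=\gamma\log w+\xi'-b\,\xi .$$
Therefore $\nu_j=w^he^{x_j}$ with $x_0=-s_0\xi+g_0\xi'$ and $x_1=s_1\xi+g_1\xi'$, where
$$s_0=(h-\gamma g_0)\frac{p-1}{p+1}+bg_0,\qquad s_1=(h-\gamma g_1)\frac{q-1}{q+1}-bg_1 .$$
Since $\frac{p-1}{p+1}+\frac{q-1}{q+1}=\frac2{\bar\ka+1}$, the number $a=s_0+s_1$ satisfies
$$a\ge\frac{2(h-1)}{\bar\ka+1}-\frac12\ge\frac32 .$$
So (2) holds with $D_0=0$ and $d_{10}'=-d_{11}'=g_0-g_1$.

As $\Xi=\max(|\xi|,|\xi'|)$ and $g_j\le1$, statement (3) follows once $0\le s_j\le h-g_j$. Clearly $s_0\ge0$. Also $s_1\ge0$, because $h-\gamma g_1\ge2$ and $b\le2\frac{q-1}{q+1}$. Finally, using $1-b-\gamma=\frac{2(p-1)}{pq-1}\le\frac2q$,
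\begin{align*}
h-g_0-s_0&=\frac{2h}{p+1}-g_0\Big(1+b-\gamma\frac{p-1}{p+1}\Big)\ge\frac6{p+1}-\frac2p>0,\\
h-g_1-s_1&=\frac{2h}{q+1}-g_1\Big(1-b-\gamma+\frac{2\gamma}{q+1}\Big)\ge\frac4{q+1}-\frac2q\ge0 .
\end{align*}

\subsection{The order $m\ge3$}

All constants implied by $O(\cdot)$ below are absolute. We have $\ka_0\ge2m^4/c_0$, so by \eqref{dc} the numbers $\ka_0$, $h$, $\delta^2$ are comparable. Put $\mu=m/\delta$. Then $m\mu=O(\sqrt{c_0})$ is as small as we wish. Since $|z_l'|<m$,
$$z_l=\delta(1+O(\mu)),\qquad h\pm z_l,\ h\pm z_l'=h(1+O(\mu)).$$
We choose $t_j$ so that $\beta_jz_j=4$. Let $\Gamma=\frac1m\sum_l(h+z_l)^{-1}$ and $\Gamma'=\frac1m\sum_l(h+z_l')^{-1}$. By \eqref{beta}, the condition is
$$(1-t_j)(\Gamma'-\Gamma)=\frac{z_j}{2A_j}+\Big(\frac1{h+z_j}-\Gamma\Big).$$
Here $\Gamma'-\Gamma=\delta h^{-2}(1+O(\mu))$, and the last bracket is $O(mh^{-2})$. Hence $t_j=\frac12+O(\mu)$. Statement (1) follows from
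\begin{align*}
\sum_l(\la_{jl}+\la_{jl}')-1&=\frac1m\sum_l\Big(t_j\frac{z_l^2-z_j^2}{A_l}+(1-t_j)\frac{z_l'^2-z_j^2}{A_l'}\Big)\\
&=\frac{\delta^2}{h^2}\Big(-\frac12+O(\mu)\Big)<0 .
\end{align*}

For $0\le l<m$ we have
$$\log u_l=\tfrac12(h-z_l)\log w+\omega_l,\qquad\log\phi_l=\tfrac12(h-z_l')\log w+\omega_l'+F,$$
with a function $F$ independent of $l$. This function drops out of \eqref{nu}, because $\sum_lz_l'/A_l'=0$ by symmetry. By \eqref{beta}, \eqref{bal} and the last statement of Lemma \ref{pic}, the power of $w$ in $\nu_j$ is $h$. Thus $\nu_j=w^he^{x_j}$ with
$$x_j=4\omega_j-y_jT-y_j'T',\qquad T=\frac1m\sum_l\frac{z_l}{A_l}\,\omega_l,\qquad T'=\frac1m\sum_l\frac{z_l'}{A_l'}\,\omega_l',$$
where $y_j=4t_jA_j/z_j$ and $y_j'=4(1-t_j)A_j/z_j$ both equal $2h^2\delta^{-1}(1+O(\mu))$.

Exchanging the order of summation gives
$$T=\frac1m\sum_lr_l\xi_l,\quad T'=\frac1m\sum_lr_l'\xi_l',\qquad r_l=O(m\delta h^{-2}),\quad r_l'=O(m^2h^{-2}).$$
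Since $\sum\xi_l=\sum\xi_l'=0$, we may subtract the means and assume $\sum r_l=\sum r_l'=0$. Now (2) holds with $a=4$ and $D_j=(y_j-y_0)T+(y_j'-y_0')T'$, because
$$d_{jl}=\frac{(y_j-y_0)r_l}{t_j}=O(m\mu),\qquad d_{jl}'=\frac{(y_j'-y_0')r_l'}{1-t_j}=O(m\mu^2).$$

For (3), note that $\sum|\xi_l|$ and $\sum|\xi_l'|$ are at most $2m\Xi$. Hence $|\omega_l|\le2m\Xi$ and $|y_j'T'|\le O(m\mu)\Xi\le\Xi$. Also $y_jT$ is a combination of the $\omega_l$ with nonnegative coefficients of sum $2+O(\mu)\le4$. Thus $x_j\le(16m+1)\Xi\le h\Xi$ for every $j$. If $j$ maximizes $\omega_j$, then $\omega_j\ge\omega_0=0$, so $y_jT\le4\omega_j$ and $x_j\ge-\Xi$. This fixes $c_0$ and proves Lemma \ref{wt}. \hfill$\Box$

\section{The zero order terms and the proof of Theorem \ref{key}}

\begin{lemma}\label{jen}
Let $\varrho_1=\varrho^{\,1-\max_jt_j}>1$. At every point,
$$\varrho_1\sum_j\frac{\nu_j}{A_j}Z_j\le\sum_j\frac{\nu_j}{A_j}\sum_l(\la_{jl}Z_l+\la_{jl}'Z_l').$$
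\end{lemma}

\begin{proof}
By Lemma \ref{wt}(2), for every $j$ modulo $m$,
$$x_j+\xi_j=\Big(1-\frac1a\Big)\Big(x_j-\frac{D_j}{a-1}\Big)+\frac1a\,(x_{j+1}+D_{j+1}).$$
Convexity of the exponential and a shift of the index give
\begin{equation}\label{j1}
\sum_je^{x_j+\xi_j}\le\sum_je^{x_j}\Big[\Big(1-\frac1a\Big)e^{-D_j/(a-1)}+\frac1ae^{D_j}\Big].
\end{equation}
Let $s=-\frac1{a-1}$ or $s=1$. For fixed $j$, the $2m$ numbers $\frac{t_j}m(1+sd_{jl})$ and $\frac{1-t_j}m(1+sd_{jl}')$ are nonnegative and add up to $1$. By Jensen's inequality,
$$\varrho^{1-t_j}e^{sD_j}\le\frac1m\sum_l\Big(t_j(1+sd_{jl})e^{\xi_l}+(1-t_j)(1+sd_{jl}')\varrho e^{\xi_l'}\Big).$$
The right side is affine in $s$, and the two values of $s$ have mean zero for the weights $1-\frac1a$ and $\frac1a$. So $\varrho_1$ times the bracket in \eqref{j1} is at most
$$\frac1m\sum_l\big(t_je^{\xi_l}+(1-t_j)\varrho e^{\xi_l'}\big)=\frac1{wA_j}\sum_l(\la_{jl}Z_l+\la_{jl}'Z_l').$$
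It remains to multiply by $w^{h+1}$.
\end{proof}

\noindent{\bf The proof of Theorem \ref{key}.}
Fix $j$ and let $Y=\nabla\log\nu_j$. For a positive $C^2$ function $f$, with $X_f=\nabla\log f$, integration by parts gives
\begin{equation}\label{ibp}
\int\frac{Lf}f\,\nu_j\eta^N=\int X_f\cdot(Y-X_f)\,\nu_j\eta^N+N\int X_f\cdot\nabla\eta\;\nu_j\eta^{N-1}.
\end{equation}
Let $\alpha$ run over the $2m$ functions $u_l,\phi_l$. Write $X_\alpha$, $\la_\alpha$, $Z_\alpha$ for the corresponding logarithmic gradient, the number $\la_{jl}$ or $\la_{jl}'$, and the function $Z_l$ or $Z_l'$. Regard $X=\nabla\log u_j$ as one more independent variable.

By \eqref{beta}--\eqref{bal} and Lemma \ref{wt}(1), Lemma \ref{pic} applies, in each component of an orthonormal frame, to $X$ and the $X_\alpha$ with $\la_\alpha>0$. At the null vector $\mathbf k$ we have $X(Y-X)=A_j>0$. Hence $Q-\tau X\cdot(Y-X)$ is negative definite in these variables for small $\tau>0$. Fix such a $\tau\le\varrho_1-1$. Since $X_\alpha\cdot(Y-X_\alpha)\le\frac12|Y|^2-\frac12|X_\alpha|^2$, for small $\tau'>0$ we obtain
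$$\sum_\alpha(\la_\alpha+2\tau')X_\alpha\cdot(Y-X_\alpha)-(1+\tau)X\cdot(Y-X)\le-c\Big(|X|^2+\sum_\alpha|X_\alpha|^2\Big),$$
where the sums now run over all $\alpha$. We take $\tau,\tau'$ independent of $j$.

Form the same linear combination of the identities \eqref{ibp}, and absorb the terms containing $\nabla\eta$ by Cauchy's inequality. Choose $\ep$ so that $(1-\ep)(\la_\alpha+2\tau')\ge\la_\alpha+\tau'$ for all $j$ and $\alpha$. Then \eqref{hyp} yields
$$\int\Big(\sum_\alpha\la_\alpha Z_\alpha-(1+\tau)Z_j+\tau'S\Big)\nu_j\eta^N\le C\Lambda\int\nu_j\eta^{N-2}.$$
Divide by $A_j$, sum over $j$, and use Lemma \ref{jen}. With $\nu=\sum_j\nu_j$,
\begin{equation}\label{cac}
\int S\nu\,\eta^N\le C_*\Lambda\int\nu\,\eta^{2h}.
\end{equation}
By Lemma \ref{wt}(3) and \eqref{Slow},
$$\nu\le CS^h,\qquad W^{h+1}\le CS\nu .$$
The part of the right side of \eqref{cac} where $S\eta^2\ge2C_*\Lambda$ is absorbed by the left side. Elsewhere $\nu\eta^{2h}\le C(S\eta^2)^h\le C\Lambda^h$. As $h+1=N/2$, the theorem follows. \hfill$\Box$

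\section{The Liouville theorem: The proof of Theorem \ref{T3}}

For \eqref{LE}, the functions $\phi_j$ are supplied by the next lemma.

\begin{lemma}\label{jac}
Let $M$ be complete and connected, $\Lambda>0$, $\theta<1$ and $0\le V\in C_c^2(M)$. Suppose that $\int V\varphi^2\le\theta\int\varphi(L+\Lambda)^m\varphi$ for all $\varphi\in C_c^\infty(M)$. Then there are positive $C^2$ functions with
$$(L+\Lambda)\phi_j=\phi_{j+1}\quad(0\le j<m-1),\qquad(L+\Lambda)\phi_{m-1}\ge V\phi_0 .$$
\end{lemma}

\begin{proof}
On a complete manifold every power of $L$ is essentially self-adjoint on $C_c^\infty$ \cite{Ch}. So with $G=(L+\Lambda)^{-1}$, the operator $V^{1/2}G^mV^{1/2}$ has norm at most $\theta$ on $L^2$. Take $0\le g\in C_c^\infty$ with $g\not\equiv0$. The series $\phi_0=\sum_{l\ge0}(G^mV)^lG^mg$ converges in $L^2$. Put $\phi_j=G^{m-j}(V\phi_0+g)$, which is consistent for $j=0$. These functions are positive because $G$ has a positive kernel, and $C^2$ by elliptic regularity.
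\end{proof}

\noindent{\bf The proof of Theorem \ref{T3}.}
After increasing $N$, we may assume that $N_c-2\le N<N_c$ and $\liminf R^{-N}\vol(B_R)=0$. Let $\Lambda=R^{-2}$. For \eqref{SY}, stability gives \eqref{hyp} in $B_{3R}$ directly. For \eqref{LE}, we get \eqref{hyp} from Lemma \ref{jac} with $V=(1-\ep)p\chi u^{p-1}$, where $0\le\chi\le1$ is a cutoff equal to $1$ on $B_{3R}$. Take $\eta$ equal to $1$ on $B_R$, zero outside $B_{2R}$, and linear in the distance in between. Theorem \ref{key} gives
$$\int_{B_R}W^{N/2}\le CR^{-N}\vol(B_{3R}).$$
The right side tends to zero along a sequence $R\to\infty$, which contradicts $W>0$. \hfill$\Box$

\section{Energy estimates and higher integrability}

For \eqref{SY}, Theorem \ref{T1} is immediate from Theorem \ref{key} and H\"older's inequality. In this section $u\ge0$ is a stable solution of \eqref{LE} in $B_1\subset\R^n$, and $k=\ka_0$. Constants do not depend on $u$.

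\subsection{Energy estimates}

We use the standard interpolation inequality, valid for a cutoff $0\le\zeta\le1$, any $\theta>0$ and $K>l$:
\begin{equation}\label{int}
\sum_{i<l}\int|\nabla^if|^2\zeta^{2K-2(l-i)}\le\theta\int|\nabla^lf|^2\zeta^{2K}+C_\theta\int f^2\zeta^{2K-2l}.
\end{equation}
The next lemma is also standard; compare \cite{WY,LWZ4}.

\begin{lemma}\label{en}
$\|u\|_{H^m(B_{3/4})}^2+\int_{B_{3/4}}u^{p+1}\le C\min\big(1,\int_{B_1}u^2\big)$.
\end{lemma}

\begin{proof}
Let $\eta=\zeta^K$. Test the equation with $u\eta^2$ and stability with $u\eta$. By \eqref{int},
\begin{align*}
(p-1)\int u^{p+1}\eta^2&\le\int|\nabla^m(u\eta)|^2-\int\nabla^mu\cdot\nabla^m(u\eta^2)\\
&\le\theta\int|\nabla^mu|^2\eta^2+C_\theta\int u^2\zeta^{2K-2m}.
\end{align*}
The equation and \eqref{int} also give $\int|\nabla^mu|^2\eta^2\le2\int u^{p+1}\eta^2+C\int u^2\zeta^{2K-2m}$. So both energies are at most $C\int u^2\zeta^{2K-2m}$. For large $K$, Young's inequality then bounds them by a constant.
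\end{proof}

Let $I_s$ be the Riesz potential of order $s$, and let $f=u^p1_{B_{3/4}}$. The function $u-I_{2m}f$ is polyharmonic in $B_{3/4}$ and has bounded $L^1$ norm there. Therefore
\begin{equation}\label{rep}
|L^ju-I_{2m-2j}f|\le C_0\quad\text{in }B_{2/3},\qquad0\le j<m .
\end{equation}

\subsection{The proof of Theorem \ref{T1}}

By H\"older's inequality we may assume $N\ge N_c-2$. Let $P_{m-1}=C_0+1$. For $j<m-1$, solve $LP_j=P_{j+1}$ in $B_1$ with $P_j=C_0+1$ on $\partial B_1$. Put $u_j=L^ju+P_j$. By \eqref{rep}, in $B_{2/3}$ we have $u_j\ge1$ and
$$Lu_j=u_{j+1}\quad(j<m-1),\qquad(1-\ep)u_0^p-C\le Lu_{m-1}=u^p\le u_0^p .$$
Take $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2/3}$, and let
$$V=(1-\ep)p\chi^2u_0^{p-1}\le(1-\ep/2)p\chi^2u^{p-1}+C .$$
For $\varphi\in C_c^\infty(\R^n)$, stability tested with $\chi\varphi$, followed by interpolation, gives
$$\int V\varphi^2\le\Big(1-\frac\ep4\Big)\int|\nabla^m\varphi|^2+C\int\varphi^2\le\Big(1-\frac\ep4\Big)\int\varphi(L+\Lambda)^m\varphi$$
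if $\Lambda$ is a large constant. With the $\phi_j$ of Lemma \ref{jac} and $\Lambda$ large enough, \eqref{hyp} holds in $B_{2/3}$. Since $0\le u\le u_0$, Theorem \ref{key} finishes the proof. \hfill$\Box$

\subsection{The integral estimate in Theorem \ref{T4}}

Let $g=Lu+C_0+1$, so that $g\ge1+I_{2m-2}f$ in $B_{2/3}$. By Lemma \ref{en} and scaling, $\int_{B_r(x)}f\le Cr^{n-k-2m}$ for $x\in B_{2/3}$ and $r\le2$. Splitting $I_{2m}f$ at radius $r\le1$, as in Hedberg \cite{He}, we get $u\le Cr^2g+Cr^{-k}$. The choice $r=g^{-1/(k+2)}$ gives
\begin{equation}\label{hed}
u^{1+2/k}\le Cg\quad\text{in }B_{2/3}.
\end{equation}
Elliptic regularity gives $g\in H^m_{\rm loc}$. Since $Lu\le g$, in the sense of distributions
$$L^mg=L(u^p)\le pu^{p-1}g-p(p-1)u^{p-2}|\nabla u|^21_{\{u>0\}} .$$
Let $\eta=\zeta^K$, with $K$ large, $\zeta$ supported in $B_{2/3}$ and $\zeta=1$ on $B_{1/2}$. Test the last inequality with $g\eta^2$, and stability with $g\eta$. Using \eqref{hed},
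$$c\int u^{p-1+2/k}|\nabla u|^2\zeta^{2K}\le\int|\nabla^m(g\eta)|^2-\int\nabla^mg\cdot\nabla^m(g\eta^2).$$
On the right, the terms with $2m$ or $2m-1$ derivatives of $g$ in total cancel. One integration by parts removes $\nabla^mg$ from the others. So the right side is at most
\begin{align*}
C\sum_{i<m}\int|\nabla^ig|^2\zeta^{2K-2(m-i)}&\le C\int|\nabla^{m+1}u|^2\zeta^{2K-2}+C\\
&\le C\int u^{p-1}|\nabla u|^2\zeta^{2K-2}+C .
\end{align*}
Here we used \eqref{int}, and tested $L^m\nabla u=pu^{p-1}\nabla u$ with $\zeta^{2K-2}\nabla u$. The part of the last integral where $u^{2/k}\zeta^2$ is large is absorbed. Elsewhere $u^{p-1}\le C\zeta^{-2m}$, and Lemma \ref{en} applies. Thus $\int u^{s-1}|\nabla u|^2\zeta^{2K}\le C$, where $s=p+2/k$. By \eqref{hed} again,
\begin{align*}
c\int u^{s+1+2/k}\zeta^{2K}&\le\int u^sg\,\zeta^{2K}\\
&\le s\int u^{s-1}|\nabla u|^2\zeta^{2K}+C\int(u^{s+1}+u^s)\zeta^{2K-2}.
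\end{align*}
By Young's inequality the left side is bounded. Since $u^{s+1+2/k}=W^{N_0/2}$, this is the claimed estimate. \hfill$\Box$

\section{The singular set}

\subsection{An $\ep$-regularity lemma}

Assumption (H) is not needed in this subsection.

\begin{lemma}\label{reg}
Let $N\ge2\bar\ka+2$. There are $\ep_0,C>0$ such that every stable solution in $B_4$ with $\int_{B_4}W^{N/2}\le\ep_0$ is bounded by $C$ in $B_{1/8}$.
\end{lemma}

\begin{proof}
For \eqref{LE}, let $e=u^2$ and $\sigma=2\ka_0$. For \eqref{SY}, let $e=u^{q+1}+v^{p+1}$ and $\sigma=\ka_0(q+1)=\ka_1(p+1)$. The quantity $E(x,r)=r^{\sigma-n}\int_{B_r(x)}e$ is scale invariant. Write $E=E(0,1)$.

\smallskip
{\bf Step 1.} We claim that
\begin{equation}\label{rh}
\|e\|_{L^{n/(n-2)}(B_{1/2})}\le CE .
\end{equation}
For \eqref{LE} this follows from Lemma \ref{en}. For \eqref{SY}, apply Picone's inequality $\int\varphi^2L\phi/\phi\le\int|\nabla\varphi|^2$ to $\phi$ and to $\psi$, and add. This gives the inequality of \cite{CG,DFS},
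$$\sqrt{pq}\int W\varphi^2\le\int|\nabla\varphi|^2 .$$
For a cutoff $\eta\in C_c^\infty(B_1)$ put $F_0=u^{(q+1)/2}\eta$, $F_1=v^{(p+1)/2}\eta$ and $J=\int u^qv^p\eta^2=\int WF_0F_1$. Testing the equations with $u^q\eta^2$ and $v^p\eta^2$, we find
$$\frac{4q}{(q+1)^2}\int|\nabla F_0|^2\le J+CE,\qquad\frac{4p}{(p+1)^2}\int|\nabla F_1|^2\le J+CE .$$
By the Cauchy--Schwarz inequality, $J\le\frac{(p+1)(q+1)}{4pq}(J+CE)$. The fraction is less than $1$, so $J\le CE$. Sobolev's inequality now gives \eqref{rh}.

\smallskip
{\bf Step 2.} We claim that $\int_{B_{1/2}}e$ is small when $\ep_0$ is. For \eqref{LE} this is H\"older's inequality. For \eqref{SY}, let $i_u,i_v$ be the infima of $u,v$ on $B_1$. Then $i_u^{q-1}i_v^{p-1}\le\inf_{B_1}W^2$ is small. The Green function of $B_2$ gives $i_u\ge c\,i_v^p$ and $i_v\ge c\,i_u^q$, so both infima are small. By superharmonicity, $\int_{B_1}(u+v)\le C(i_u+i_v)$. The reverse H\"older inequality \eqref{rh} holds at all scales, so it self-improves in the usual way to $\|e\|_{L^1(B_{1/2})}\le C\|e\|_{L^{1/(q+1)}(B_1)}$. The claim follows.

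\smallskip
{\bf Step 3.} Suppose $E\le1$. Let $I$ be the Riesz potential that inverts the operator acting on $u$, and let $f$ be the right side of the equation for $u$, restricted to $B_{1/2}$. Let $t$ be the power of $u$ in $e$. By Lemma \ref{en} or by H\"older's inequality,
$$\|If\|_{L^1(B_1)}\le CE^{p/(p+1)},\qquad\text{and}\qquad\frac p{p+1}>\frac1t .$$
The function $u-If$ is polyharmonic or harmonic in $B_{1/2}$, so $|u-If|\le CE^{1/t}$ in $B_{1/4}$. By \eqref{rh}, $\|If\|_{L^{tn/(n-2)}(B_{1/4})}\le CE^{1/t}$. Interpolation gives $\int_{B_{1/4}}(If)^t\le CE^{1+\gamma_0}$ for some $\gamma_0>0$. The same argument applies to $v$. Therefore
$$E(0,\theta)\le C\theta^\sigma E+C\theta^{\sigma-n}E^{1+\gamma_0},\qquad0<\theta\le\tfrac14 .$$

Fix a small $\tau\in(0,\sigma)$, then $\theta$, and then $\ep_0$. By Step 2 we can iterate this inequality at every $x\in B_{1/4}$, starting from radius $\frac14$. So the mean of $e$ on $B_r(x)$ is at most $Cr^{-\tau}$. For \eqref{SY}, the means of $v^p$ and $u^q$ are then at most $Cr^{-\tau}$. For \eqref{LE}, Lemma \ref{en} bounds the mean of $u^p$ by $Cr^{-(2m+\tau)p/(p+1)}$. For small $\tau$ these exponents are less than the order of the equation. Hence the Riesz potentials, and with them the solution, are bounded in $B_{1/8}$.
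\end{proof}

\subsection{The dimension bounds in Theorems \ref{T2} and \ref{T4}}

Let $N\in[N_c-2,N_c)$ for Theorem \ref{T2}, and $N=N_0$ for Theorem \ref{T4}. Let $W_i$ belong to the approximating stable solutions, and let $K\subset\Sigma$ be compact. The integrals of $W_i^{N/2}$ over a fixed neighborhood of $K$ are bounded. By Lemma \ref{reg} and scaling, for $x\in K$ and all $r$ below a number depending only on $K$ and $\Omega$,
$$\liminf_{i\to\infty}\int_{B_{4r}(x)}W_i^{N/2}\ge\ep_0r^{n-N};$$
otherwise a subsequence, and hence the limit, would be bounded near $x$. So a disjoint family of balls $B_{4r}(x)$ centered in $K$ has at most $Cr^{N-n}$ members. Thus $K$ is empty if $n<N$, and has upper Minkowski dimension at most $n-N$ otherwise. This proves Theorem \ref{T4}. Letting $N\uparrow N_c$ gives the bounds in Theorem \ref{T2}.

\subsection{Optimality in Theorem \ref{T2}}

Let $N_c=d$ be an integer. We use the constants of Section 2.1 with $\delta=\delta_c$, so that now $\prod_jp_jA_j=\prod_jA_j'$. Choose $b_j>0$ with $A_jb_j=b_{j+1}^{p_j}$. Then $U_j=b_j|y|^{-\ka_j}$ solves the cyclic system in $\R^d$ in the sense of distributions. The coefficients of the linearized system are
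\begin{equation}\label{lin}
p_jU_{j+1}^{p_j-1}=e_j|y|^{-2+z_j'-z_{j+1}'},\qquad\prod_je_j=\prod_jA_j' .
\end{equation}
We show that $U$ is a limit of stable solutions in the unit ball of $\R^d$.

Let $U^s$ be a radial mollification of $U$ at scale $s$. It is a smooth supersolution by Jensen's inequality, and $U^s\uparrow U$ as $s\downarrow0$ by superharmonicity. Monotone iteration gives a smooth positive minimal solution $u^s\le U^s$ with the boundary values of $U^s$.

These solutions are stable. For \eqref{LE} this follows from $u_0^s\le U_0$ and the Hardy--Rellich inequality \cite{Hb},
$$\int|\nabla^m\varphi|^2\ge\prod_{j=0}^{m-1}\Big(\frac{d-2m}2+2j\Big)^2\int\frac{\varphi^2}{|y|^{2m}}=p\int U_0^{p-1}\varphi^2 .$$
For \eqref{SY}, by \eqref{lin}, suitable multiples of $|y|^{-h+z_j'}$ form a supersolution of the system linearized at $u^s$. Monotone iteration below it gives a positive solution, which is smooth because the coefficients are.

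As $s\downarrow0$, the $u^s$ increase to a weak solution $u^0\le U$ with the boundary values of $U$. Let $G$ be the Dirichlet Green operator of the ball, and $f_j=U_j-u_j^0\ge0$. By convexity, $f_j\le G(p_jU_{j+1}^{p_j-1}f_{j+1})$. The integrals $J_j=\int f_j|y|^{-h-z_j'-2}$ are finite, because $\ka_j+h+z_j'+2=d-\delta_c$. Since $G(|y|^{-h-z_j'-2})<|y|^{-h-z_j'}/A_j'$, we get
$$J_j\le(e_j/A_j')\,J_{j+1},$$
with strict inequality unless $f_{j+1}=0$. Going round the cycle and using \eqref{lin}, we conclude that $u^0=U$.

Adding $n-d$ dummy variables preserves stability. The limit then has $\Sigma=\{0\}\times\R^{n-d}$, and $W^{d/2}=c|y|^{-d}$ is not locally integrable. By Fatou's lemma, Theorem \ref{T1} fails for $N=d$. This completes the proof of Theorem \ref{T2}. \hfill$\Box$

\end{document}
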